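\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[A short proof for Birkhoff spectra]{A short proof of the Birkhoff spectrum formula for piecewise monotone interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dhyp}{\dim_{\mathrm{hyp}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Jordan and Rams on the Hausdorff dimension of level sets of Birkhoff averages for piecewise monotone interval maps. The spectrum is read off from a convex subset of $\R^3$. The upper bound is a count of cylinders, and one Cantor set construction gives the lower bound in the interior, at the endpoints and in the parabolic part. No Markov diagrams, conformal measures or equilibrium states are used.
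\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an interval map, $A$ an invariant set and $f$ a real function, and write $S_nf=\sum_{i<n}f\circ T^i$. The dimension Birkhoff spectrum of $f$ records the Hausdorff dimensions of the sets
\[
L_a=\{x\in A:\ S_nf(x)/n\to a\}.
\]

For conformal repellers it was computed by Barreira and Saussol \cite{BS} and by Feng, Lau and Wu \cite{FLW}. Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} allowed parabolic points. For piecewise monotone maps, which need not have a Markov partition, Hofbauer \cite{H2} found the entropy and Lyapunov spectra. Jordan and Rams \cite{JR} then found the dimension of the part of $L_a$ where the lower Lyapunov exponent is positive.

Their proof draws on a large body of theory. The upper bound uses the conformal measures of \cite{HU} and the estimates of exceptional sets in \cite{H2}. The lower bound uses Hofbauer's structure theory, analytic families of equilibrium states and the dimension formula of \cite{HR}. The endpoints and the parabolic part need a second construction, the $w$-measures of \cite{GR}.

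Our aim is to prove their theorem without any of these tools. We quote only textbook facts: the ergodic theorem, basic entropy theory, the variational principle on subshifts of finite type and the mass distribution principle. The main saving is in the upper bound. There we observe that every point has an iterate whose cylinders either almost never branch or return infinitely often onto the same interval. Cylinders of the first kind are few, and those of the second kind already form horseshoes.

Several ingredients are borrowed. Approximating measures by horseshoes is Katok's idea \cite{K}. Chung \cite{C} used it for both bounds on the Birkhoff spectrum of smooth maps with a suitable inducing scheme. Arima \cite{A} uses horseshoes with a common base for smooth topologically exact maps. These two papers are the closest in method, but their hypotheses exclude the discontinuous maps and potentials treated here. Counting cylinders by the two ends of an interval goes back to Misiurewicz and Szlenk \cite{MS} and to Hofbauer's work (see \cite{H1}). Convex duality is a standard tool in the subject, see \cite{Cl}.

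The setting is described in section 2 and the theorem is stated in section 3.

\section{Piecewise monotone maps}

Let $C\subset[0,1]$ be a finite set containing $0$ and $1$, and let $T:[0,1]\to[0,1]$ be continuous and monotone on each component of $[0,1]\setminus C$. If $V$ is an open interval and $V,TV,\dots,T^{n-1}V$ miss $C$, we call $T^n|_V$ a {\it branch}.

A function on $[0,1]$ is {\it regular} if it has finite one-sided limits everywhere. (In \cite{JR} its values at interior jumps are also prescribed; we do not need this.) Such a function is bounded and has countably many discontinuities. For each $\epsilon>0$ it oscillates by at most $\epsilon$ on each component of the complement of some finite set. We assume that $f$ and $\phi=\log|T'|$ are regular, the values of $\phi$ on the countable grand orbit of $C$ being immaterial. Thus branches are bi-Lipschitz and satisfy
\begin{equation}\label{length}
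|T^nV|=\int_V e^{S_n\phi(x)}\,dx.
\end{equation}
We put $\underline\chi(x)=\liminf S_n\phi(x)/n$ and $D_\alpha=\{x:\underline\chi(x)>\alpha\}$. For an invariant probability measure $\mu$, its entropy is $h(\mu)$, and $\lambda(\mu)=\int\phi\,d\mu$.

A {\it partition} $\cY$ is the family of components of $[0,1]\setminus E$, where the set of cut points $E\supset C$ is finite. Its {\it cylinders} of level $n$ are the nonempty open intervals $\bigcap_{i<n}T^{-i}Y_i$, $Y_i\in\cY$. We fix a closed set $A$ of positive topological entropy such that:
\begin{itemize}
\item $A$ is topologically transitive: it is the $\omega$-limit set of an orbit $x_k=T^kx_0$ in $A$;
\item $A$ is completely invariant: for $x\notin C$, we have $x\in A$ if and only if $Tx\in A$;
\item the partition cut by $C$ is generating: $\eta_n\to0$, where $\eta_n$ is the maximum of $\diam(I\cap A)$ over its cylinders $I$ of level $n$.
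\end{itemize}
The condition $A=T^{-1}(TA)\supset TA$ of \cite{JR} implies the second property, because $TA$ is dense in $A$. Since $A$ is infinite, the $x_k$ are distinct, and we may assume they avoid $C$. An open interval meeting $A$ contains infinitely many of them. Therefore
\begin{equation}\label{cut}
\text{every open interval meeting $A$ has an iterate meeting $C$.}
\end{equation}

We code points as follows. Suppose that for each $k$ we have a finite family of disjoint open intervals, each meeting $A$ and contained in a cylinder of level $k$. A sequence $\omega=(I_1\supset I_2\supset\cdots)$, with $I_k$ in the $k$th family, determines the single point $\pi(\omega)$ of $\bigcap_k\overline{I_k\cap A}$. The map $\pi$ is continuous. It is at most two-to-one, since three disjoint open intervals have no common point in their closures. So, for all but countably many $\omega$, the point $\pi(\omega)$ lies in every $I_k$ and has no other code.

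A nonempty closed set $B\subset A$ is a {\it Markov set} if there is a partition $\cY$ such that, for all $Y,Y'\in\cY$, the set $T(B\cap Y)$ lies in $B$ and either contains $B\cap Y'$ or misses $Y'$. The first alternative defines a subshift of finite type $\Sigma_B$ on those $Y$ which meet $B$. By induction, the cylinder $I$ of an admissible word $Y_0\dots Y_n$ satisfies
\begin{equation}\label{markov}
T^n(B\cap I)=B\cap Y_n .
\end{equation}
Hence $\pi:\Sigma_B\to B$ is a conjugacy outside countable sets. As in \cite{H2,JR}, the {\it pressure} of a regular function $g$ is
\[
P(g)=\sup_B\ \sup\{P(\Sigma_B,u\circ\pi):\ u\le g,\ u\text{ continuous}\}.
\]
By the variational principle \cite{W}, the classical pressure $P(\Sigma_B,\psi)$ of a continuous $\psi$ is the supremum of $h(\nu)+\int\psi\,d\nu$ over the ergodic measures $\nu$ on $\Sigma_B$.

We use the Shannon--McMillan--Breiman theorem in the following form. If $\mu$ is ergodic and non-atomic on $A$, then for any partition and almost every $x$, the cylinder of level $n$ containing $x$ has measure $e^{-nh(\mu)+o(n)}$.

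\section{Thermodynamical formalism and Birkhoff spectra}

In the uniformly hyperbolic theory \cite{BS,FLW}, $\dim_HL_a$ can be described either by a pressure equation or as the largest ratio $h(\mu)/\lambda(\mu)$ subject to $\int f\,d\mu=a$. In our setting the first description becomes
\[
\delta_0(a)=\sup\Big\{\delta:\ \inf_{q\in\R}P(q(f-a)-\delta\phi)>0\Big\},\qquad\sup\emptyset=-\infty .
\]
For the second, let $\cE$ be the set of non-atomic ergodic measures supported on Markov sets, and put
\[
v(\mu)=\Big(\int f\,d\mu,\ \lambda(\mu),\ h(\mu)\Big),\qquad K=\overline{v(\cE)}\subset\R^3 .
\]
The set $K$ is compact. We assume $\cE\ne\emptyset$, as otherwise the theorem below says nothing.

\subsection{The main result}

Let $H$ be the set of limits of sequences $\int f\,d\mu_k$ with $\mu_k\in\cE$, that is, the projection of $K$ to the first coordinate. Let $H_p$ consist of the limits that can be reached with $\lambda(\mu_k)\to0$, and let $H_h=H\setminus H_p$. The hyperbolic dimension of $A$ is
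\[
\dhyp(A)=\sup\{h(\mu)/\lambda(\mu):\ \mu\in\cE,\ \lambda(\mu)>0\}.
\]

\begin{thm}[Jordan and Rams]\label{main}\leavevmode
\begin{enumerate}
\item If $a\in H$ and $\delta_0(a)\neq-\infty$, then $\dim_H(L_a\cap D_0)=\delta_0(a)$. The value $-\infty$ can occur only at an endpoint of $H$ lying in $H_p$, and then $L_a\cap D_0$ is empty or has dimension zero.
\item If $a\in\inte H$, then
\[
\delta_0(a)=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\ \mu\text{ ergodic on }A,\ \lambda(\mu)>0,\ \int f\,d\mu=a\Big\}.
\]
\item If $a\in H_p$, then $\dim_HL_a\ge\dhyp(A)$. If $a\in\inte H_p$, then $\dim_H(L_a\cap D_0)=\dhyp(A)$.
\item The function $a\mapsto\dim_H(L_a\cap D_0)$ is lower semicontinuous on $H$ and continuous on $H_h$.
\end{enumerate}
\end{thm}

The wording differs from \cite{JR} in two places. In both we state what the argument of \cite{JR} gives, and in section 7 we show that the literal reading is false.

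First, the convention $\dim_H\emptyset=-\infty$ of \cite{JR} would make $L_a\cap D_0$ empty whenever $\delta_0(a)=-\infty$. It need not be empty. Second, $\dhyp(A)$ is introduced in \cite{JR} as the supremum of the dimensions of Markov sets. This is said, without proof, to equal the supremum over measures above, and the latter is the one used. The two numbers can differ, and part (3) can fail for the former.

Parts (1) and (2) are proved in section 4, part (3) in section 5 and part (4) in section 6.

\section{Dimension of $L_a\cap D_0$}

\subsection{Preparation -- horseshoes}

An open interval $U$ {\it covers} an open interval $U'$ if some branch $T^n|_V$, with $V\subset U$ and $n\ge0$, has image $U'$. This relation is transitive, and $U$ then covers every open subinterval of $U'$. We need a weak form of a covering property from Hofbauer's theory \cite{H1}.

\begin{lem}\label{cover}
If $U$ meets $A$, the union $W$ of the intervals covered by $U$ contains all but finitely many points of $A$.
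\end{lem}

\begin{proof}
The set $W$ is open and $T(W\setminus C)\subset W$. Start the orbit $(x_k)$ in $U$. Let $W_k$ and $W_k'$ be the components of $W$ and of $W\setminus C$ containing $x_k$. Since $TW_k'\subset W_{k+1}$, the interval $W'_k$ determines $W_{k+1}$.

By \eqref{cut}, $W_k$ meets $C$ for infinitely many $k$. At such a time $W_k'$ has an endpoint in $C$, which leaves finitely many possibilities for it. At all other times $W'_k=W_k$, so each possibility determines $W_{k+1},W_{k+2},\dots$ up to the next such time. Thus the orbit visits finitely many components of $W$, and their closures cover $A$.
\end{proof}

Let $U$ be an open interval meeting $A$. A {\it horseshoe} with base $U$ and time $n$ is a finite family $\cV$ of at least two disjoint open subintervals of $U$, on each of which $T^n$ is a branch with image $U$. It is {\it $\epsilon$-close} to $v\in\R^3$ if
\[
\Big\|\frac1n\big(S_nf(x),\,S_n\phi(x),\,\log\#\cV\big)-v\Big\|_\infty<\epsilon\qquad\text{for all }x\in\bigcup\cV .
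\]
Two horseshoes with the same base have a product $\cV\cV'=\{V\cap T^{-n}V':V\in\cV,\ V'\in\cV'\}$, whose time is the sum of their times. Taking powers preserves $\epsilon$-closeness, so we can always arrange that two horseshoes have the same time.

By complete invariance the intervals of $\cV^k$ meet $A$, so we have a coding $\pi:\cV^\N\to A$. For a probability vector $p$ on $\cV$ with at least two positive entries, put
\[
\mu_p=\frac1n\sum_{i<n}(T^i\circ\pi)_*p^\N,\qquad\text{so that}\qquad\int g\,d\mu_p=\frac1n\int S_ng\circ\pi\,dp^\N .
\]

\begin{lem}\label{bern}
We have $\mu_p\in\cE$ and $h(\mu_p)=-\frac1n\sum_Vp_V\log p_V$.
\end{lem}

\begin{proof}
The coding is an isomorphism from the Bernoulli shift to $(T^n,\pi_*p^\N)$. Under $T^n$, the $n$ summands of $\mu_p$ are factors of one another. So $\mu_p$ is ergodic, non-atomic and has the stated entropy. It remains to find a Markov set.

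The set $\Lambda=\pi(\cV^\N)$ is the union of its images under the inverse branches $\overline U\to\overline V$. Shrink $U$ to the interior of the convex hull of $\Lambda$, and shrink each $V$ accordingly. The endpoints of $U$ are now endpoints of members of $\cV$. Let $E$ be the set of endpoints of the intervals $T^iV$, for $V\in\cV$ and $0\le i<n$. Let $G$ be the union of these intervals with $E$ removed. Then $\mu_p(G)=1$, and $G$ is a union of elements of the partition $\cY$ cut by $E\cup C$.

Let $Y\subset T^iV$ be one of these elements. An endpoint of $Y$ is either an endpoint of $T^iV$, or an endpoint of some $T^jV'$ at which $T$ is continuous. In both cases the corresponding endpoint of $TY$ is in $E$. So $TY$ contains every element of $\cY$ that it meets.

Let $B$ be the closure of $A\cap\bigcap_{k\ge0}T^{-k}G$. It has full measure and misses the elements of $\cY$ outside $G$. For $Y\subset G$, complete invariance gives $T(B\cap Y)=B\cap TY$. Hence $B$ is a Markov set.
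\end{proof}

Conversely, measures give horseshoes (compare \cite{K,C,A}).

\begin{lem}\label{horse}
There is an open interval $J$, covered by every open interval meeting $A$, such that for all $v\in K$ and $\epsilon>0$ some horseshoe with base $J$ is $\epsilon$-close to $v$.
\end{lem}

\begin{proof}
It is enough to treat $v=v(\mu)$, where $\mu\in\cE$ is supported on a Markov set $B$ with partition $\cY$. Choose $Y\in\cY$ with $\mu(Y)>0$, and let $U_\mu$ be the interior of the convex hull of $B\cap Y$.

Consider a typical $x\in Y$ and a time $n$ with $T^nx\in Y$. Let $I_n(x)$ be the cylinder of level $n+1$ containing $x$, and $V_n(x)\subset U_\mu$ the interior of the convex hull of $B\cap I_n(x)$. By \eqref{markov}, $T^nV_n(x)=U_\mu$. For $i<n$, all of $T^iV_n(x)$ lies within $\eta_{n-i}$ of $T^ix$.

By Lemma \ref{cover}, any open interval meeting $A$ covers a neighbourhood of a typical $x\in Y$. It therefore covers $V_n(x)$ for a large return time $n$, and so it covers $U_\mu$. Fix one $\mu_0\in\cE$ and set $J=U_{\mu_0}$. Then $J$ and $U_\mu$ cover each other.

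For $g\in\{f,\phi\}$, let $g_r(x)$ be the oscillation of $g$ on $(x-r,x+r)$. On $V_n(x)$ we have $|S_ng-S_ng(x)|\le S_ng_r(x)+O_r(1)$. Since $\mu$ has no atoms, $\int g_r\,d\mu\to0$ as $r\to0$. The Birkhoff and Shannon--McMillan--Breiman theorems now show that, for almost every $x\in Y$ and all its large return times $n$,
\[
\Big\|\frac1n\big(S_nf,\,S_n\phi,\,-\log\mu(I_n(x))\big)-v\Big\|_\infty<\epsilon\quad\text{on }V_n(x).
\]
For given $n$, the cylinders $I_n(x)$ with this property thus have total measure $\mu(Y\cap T^{-n}Y)-o(1)$. By ergodicity this exceeds $c=\mu(Y)^2/2$ for infinitely many $n$. Their number then lies between $ce^{n(h(\mu)-\epsilon)}$ and $e^{n(h(\mu)+\epsilon)}$. It is at least two for large $n$, because $\mu$ has no atoms.

The corresponding intervals $V_n(x)$ form horseshoes with base $U_\mu$, of arbitrarily large time, which are $2\epsilon$-close to $v$. Precede them by a fixed branch from $J$ onto $U_\mu$, and follow them by a fixed branch from $U_\mu$ onto $J$. For large $n$ the result is $3\epsilon$-close to $v$.
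\end{proof}

\begin{cor}\label{convex}
The set $K$ is convex. All its points $(b,\lambda,h)$ satisfy $0\le h\le\lambda$, and some have $h>0$. In particular $H$ and $H_p=\{a:(a,0,0)\in K\}$ are compact and convex.
\end{cor}

\begin{proof}
Take horseshoes $\cV,\cV'$ with base $J$ and the same time $n$, which are $\epsilon$-close to $v,v'\in K$. For the uniform vector $p$ on $\cV\cV'$, the point $v(\mu_p)\in K$ is within $\epsilon$ of $(v+v')/2$, and $h(\mu_p)>0$. Since $K$ is closed, it is convex.

If $v=(b,\lambda,h)$, then by \eqref{length} $\cV$ consists of at least $e^{n(h-\epsilon)}$ disjoint subintervals of $J$ of length at least $|J|e^{-n(\lambda+\epsilon)}$. So $h\le\lambda+2\epsilon$.
\end{proof}

\subsection{Preparation -- the pressure}

To express $\delta_0$ through $K$ we prove a form of Hofbauer's variational principle \cite{H2}. Only periodic orbits require an argument.

\begin{lem}\label{vp}
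For regular $g$ we have $P(g)=\sup_{\mu\in\cE}\big(h(\mu)+\int g\,d\mu\big)$.
\end{lem}

\begin{proof}
The coding identifies the non-atomic ergodic measures on $\Sigma_B$ with those on $B$. For such a measure $g$ is continuous almost everywhere, so $\int g\,d\mu$ is the supremum of $\int u\,d\mu$ over continuous $u\le g$. The other ergodic measures sit on periodic orbits and have zero entropy. It therefore suffices to show that, for periodic $\omega\in\Sigma_B$ and continuous $u$, the mean of $u\circ\pi$ over the orbit of $\omega$ is a limit of integrals $\int u\,d\mu$ with $\mu\in\cE$.

Call $z^+$ (or $z^-$) a {\it side} if $A$ accumulates at $z$ from the right (or left). The map $T$ acts on sides by one-sided limits. This action is onto, because every side is approached by the orbit $(x_k)$. As $A$ has no isolated points, some side at $\pi(\omega)$ lies in all the cylinders of $\omega$. Its images sit at the finitely many points $\pi(\sigma^i\omega)$, where $\sigma$ is the shift. So one of these images is periodic, say $\xi=z^+$ with $T^n\xi=\xi$.

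Choose $y_0$ so that $T^n$ is a branch on $(z,y_0)$. Then $T^ny>y$ on this interval, since otherwise $T^n$ maps $(z,y)$ into itself, contrary to \eqref{cut}.

We claim that $J$ covers $N=(z,y)$ when $y$ is near $z$. If $x_k$ is the first point of the orbit in $N$, then $k\ge n$, and $x_{k-n}\notin(z,y_0)$ by the inequality just proved. Letting $y\to z$ gives a side $\xi_1\ne\xi$ with $T^n\xi_1=\xi$. Choose further sides with $T^n\xi_{j+1}=\xi_j$. They are distinct, as $\xi_j$ needs exactly $j$ steps to reach $\xi$. By Lemma \ref{cover}, $J$ covers a neighbourhood of one of them, and the claim follows.

Now pass from $J$ onto $N$, then $k$ times from $N$ onto $N$ by the above branch of $T^n$, then from $N$ onto $J$, and finally through a fixed horseshoe with base $J$. This gives a horseshoe whose orbits spend all but a bounded part of its time cycling through $N,TN,\dots,T^{n-1}N$. Apply Lemma \ref{bern}, let $k\to\infty$, and then let $y\to z$.
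\end{proof}

\begin{cor}\label{formula}
For $a\in H$,
\begin{equation}\label{ratio}
\delta_0(a)=\sup\{h/\lambda:\ (a,\lambda,h)\in K,\ \lambda>0\}.
\end{equation}
If $a\in H_h\cup\inte H$, then $\delta_0(a)\ge0$.
\end{cor}

\begin{proof}
Fix $\delta$. The function $F(b)=\max\{h-\delta\lambda:(b,\lambda,h)\in K\}$ is concave and upper semicontinuous on $H$, so it is the infimum of its affine majorants. With Lemma \ref{vp} this gives
\[
\inf_qP(q(f-a)-\delta\phi)=\inf_q\max_{b\in H}\big(F(b)+q(b-a)\big)=F(a).
\]
Since $0\le h\le\lambda$ on $K$, we have $F(a)>0$ exactly when some point of $K$ over $a$ has $\lambda>0$ and $h/\lambda>\delta$. This proves \eqref{ratio}.

Over $a\in H_h$ every point of $K$ has $\lambda>0$. Over $a\in\inte H$ we find such a point on a segment joining a point with $\lambda>0$ to a point over an endpoint of $H$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{upper}
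Let $a\in H$ and $\delta>\max(\delta_0(a),0)$. Then $\dim_H(L_a\cap D_0)\le\delta$. Moreover, $h(\mu)\le\delta\lambda(\mu)$ for every ergodic $\mu$ on $A$ with $\int f\,d\mu=a$ and $\lambda(\mu)>0$.
\end{prop}

\begin{proof}
Fix $\alpha>0$. By \eqref{ratio} and the compactness of $K$, there is $\epsilon\in(0,\alpha)$ such that
\begin{equation}\label{gap}
(b,\lambda,h)\in K,\ \ |b-a|\le2\epsilon,\ \ \lambda\ge\alpha\quad\Longrightarrow\quad h-\delta\lambda\le-(1+\delta)\epsilon .
\end{equation}
Take a partition on whose elements $f$ and $\phi$ oscillate by at most $\epsilon$. Choose $m$ with $2e^{-\delta\alpha m}<1$, and let $\cU_k$ be the family of cylinders of level $(k+1)m$. When the orbit of $x$ avoids the cut points, let $I_k(x)\in\cU_k$ be the cylinder containing $x$. Call $I\in\cU_k$
\begin{itemize}
\item {\it full} if $T^{km}I$ is a whole element of $\cU_0$;
\item a {\it loop} if it is full and $I\subset T^{km}I$;
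\item {\it thin} if it lies in no full element of $\cU_1,\dots,\cU_k$.
\end{itemize}
For $I\in\cU_{k-1}$, the interval $T^{km}I$ meets at most two elements of $\cU_0$ without containing them. So at most two elements of $\cU_k$ inside $I$ fail to be full, and $\cU_k$ has at most $2^k\#\cU_0$ thin elements.

If $I_j(x)$ is full and $y=T^{jm}x$, then $T^{jm}I_{j+k}(x)=I_k(y)$. Hence $I_k(y)$ is full exactly when $I_{j+k}(x)$ is. Note that $I_0(x)$ is always full. If there is a last $j$ with $I_j(x)$ full, take that $j$. Otherwise take a full $I_j(x)$ whose image in $\cU_0$ is shared by infinitely many full cylinders of $x$. In the first case every $I_k(y)$ is thin, and in the second infinitely many are loops.

Let $\cF_k$ consist of the thin cylinders and the loops in $\cU_k$ which meet $A$ and on which
\[
|S_nf-na|\le2n\epsilon,\qquad S_n\phi\ge n\alpha,\qquad\text{where }n=km .
\]
Let $G$ be the set of points lying in $\bigcup\cF_k$ for infinitely many $k$. By the previous paragraph, all but countably many points of $L_a\cap D_{2\alpha}$ have an iterate in $G$.

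For $I\in\cF_k$ put $r(I)=\sup_Ie^{-S_n\phi}$, so that $|I|\le r(I)\le e^{-n\alpha}$ by \eqref{length}. We claim that
\begin{equation}\label{sum}
\sum_{k\ge1}\sum_{I\in\cF_k}r(I)^\delta<\infty .
\end{equation}
The thin elements of $\cF_k$ contribute at most $\#\cU_0\,(2e^{-\delta\alpha m})^k$. Let $R$ be the contribution of the loops of $\cF_k$ inside a given $U\in\cU_0$. If there is at most one such loop, then $R\le e^{-\delta\alpha n}$. Otherwise they form a horseshoe with base $U$ and time $n$. For the vector $p_I=r(I)^\delta/R$, Lemma \ref{bern} gives
\[
nh(\mu_p)=\log R+\delta\sum_Ip_I\inf_IS_n\phi\ \ge\ \log R+\delta n(\lambda(\mu_p)-\epsilon).
\]
Since \eqref{gap} applies to $v(\mu_p)$, we get $R\le e^{-n\epsilon}$. This proves \eqref{sum}.

It follows that $\dim_HG\le\delta$. Branches are bi-Lipschitz, so $\dim_H(L_a\cap D_{2\alpha})\le\delta$. Letting $\alpha\to0$ proves the first assertion.

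Suppose that $\mu$ violates the second, and take $2\alpha<\lambda(\mu)$. Then $\mu$ is non-atomic and $\mu(L_a\cap D_{2\alpha})=1$, so $\mu(G)>0$. By the Birkhoff and Shannon--McMillan--Breiman theorems, $\mu(I_k(x))\le e^{-\delta S_{km}\phi(x)}$ for almost every $x$ and all large $k$. Thus almost every point of $G$ lies, for infinitely many $k$, in some $I\in\cF_k$ with $\mu(I)\le r(I)^\delta$. By \eqref{sum} and the Borel--Cantelli lemma $\mu(G)=0$, a contradiction.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
Let $\delta\ge0$, and let $v_k=(b_k,\lambda_k,h_k)\in K$ satisfy $\lambda_k>0$, $h_k\ge\delta\lambda_k$ and $b_k\to a$. Then $L_a$ has an uncountable subset of dimension at least $\delta$ on which $\underline\chi\ge\liminf\lambda_k$.
\end{prop}

\begin{proof}
Choose horseshoes $\cV_k$ with base $J$ and times $n_k\ge1/\lambda_k$ which are $\epsilon_k$-close to $v_k$, where $\epsilon_k=o(\lambda_k)$. By repeating each term of the sequence often enough, we may assume that $n_k=o(k)$. Let $X$ be the set of points of $A$ which lie, for every $k$, in an interval of the product $\cV_1\cdots\cV_k$.

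The orbit of $x\in X$ splits into blocks of lengths $n_1,n_2,\dots$. On the $k$th block the averages of $f$ and $\phi$ are within $\epsilon_k$ of $b_k$ and $\lambda_k$. Since $n_k=o(k)$, an incomplete block is negligible. Hence $x\in L_a$ and $\underline\chi(x)\ge\liminf\lambda_k$.

Put $\ell_k=\sum_{j\le k}n_j\lambda_j$. Then $\ell_k\ge k$, so $\ell_{k+1}/\ell_k\to1$. The family $\cV_1\cdots\cV_k$ consists of at least $e^{(\delta-o(1))\ell_k}$ disjoint intervals. By \eqref{length} each has length at least
\[
r_k=|J|\exp\Big(-\sum_{j\le k}n_j(\lambda_j+\epsilon_j)\Big)=e^{-(1+o(1))\ell_k}.
\]
The coding carries the product of the uniform measures on the $\cV_j$ to a non-atomic measure $\nu$ on $X$, which gives these intervals equal mass. An interval $I$ with $r_{k+1}\le|I|<r_k$ meets at most two of them, so
\[
\nu(I)\le2e^{-(\delta-o(1))\ell_k}=|I|^{\delta-o(1)} .
\]
By the mass distribution principle \cite{F}, $\dim_HX\ge\delta$.
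\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $(a,\lambda,h)\in K$ and $\lambda>0$, Proposition \ref{lower} for the constant sequence gives $\dim_H(L_a\cap D_0)\ge h/\lambda$. Combine this with Corollary \ref{formula} and Proposition \ref{upper}.
\end{proof}

Part (2) uses the intermediate value theorem as in \cite{JR}, but along a segment of probability vectors.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $\delta_0(a)\ge0$, the supremum is at most $\delta_0(a)$ by Proposition \ref{upper}. Conversely, let $v=(a,\lambda,h)\in K$ and $0<\epsilon<\lambda$. As $K$ is convex and $a\in\inte H$, there are points of $K$ arbitrarily near $v$ with first coordinate on either side of $a$. So there are horseshoes $\cV_-$ and $\cV_+$ with base $J$ and a common time $n$, both $\epsilon$-close to $v$, such that $S_nf<na$ on $\bigcup\cV_-$ and $S_nf>na$ on $\bigcup\cV_+$. These two sets are disjoint, so $\cV_-\cup\cV_+$ is a horseshoe.

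Move $p$ linearly from the uniform vector on $\cV_-$ to the uniform vector on $\cV_+$. The measures $p^\N$ are non-atomic and vary weak* continuously, and $S_nf\circ\pi$ is bounded with countably many discontinuities. So $\int f\,d\mu_p$ varies continuously, and equals $a$ for some $p$. For this $p$ we have $|\lambda(\mu_p)-\lambda|\le\epsilon$. By Lemma \ref{bern} and concavity, $h(\mu_p)\ge h-\epsilon$. Let $\epsilon\to0$ and use \eqref{ratio}.
\end{proof}

\section{The lower bounds for the parabolic part}

As in \cite{JJOP,JR}, the point is that mixing with zero exponent does not change the ratio $h/\lambda$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
By definition, $\dhyp(A)$ is the supremum of $h/\lambda$ over the points $(b,\lambda,h)\in K$ with $\lambda>0$. In particular $\delta_0\le\dhyp(A)$ on $H$. Fix such a point. By Corollary \ref{convex},
\[
\big((1-t)a'+tb,\ t\lambda,\ th\big)\in K\qquad\text{for all }a'\in H_p,\ 0<t\le1 .
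\]
If $a\in H_p$, take $a'=a$ and $t=1/k$. Proposition \ref{lower} gives $\dim_HL_a\ge h/\lambda$.

If $a\in\inte H_p$, then for small $t>0$ the equation $(1-t)a'+tb=a$ has a solution $a'\in H_p$. So $\delta_0(a)\ge h/\lambda$ by \eqref{ratio}. Hence $\delta_0(a)=\dhyp(A)$, and part (1) applies.
\end{proof}

\section{Further properties of the spectrum}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $a_k\to a$ in $H$, with $a_k\ne a$. For large $k$ we have $a_k\in\inte H$, and so $\dim_H(L_{a_k}\cap D_0)=\delta_0(a_k)\ge0$. If $\delta_0(a)=-\infty$, lower semicontinuity at $a$ now follows from part (1).

Otherwise, let $v=(a,\lambda,h)\in K$ with $\lambda>0$. Join $v$ by segments to points of $K$ over the two endpoints of $H$. The points of these segments over $a_k$ tend to $v$, so $\liminf\delta_0(a_k)\ge h/\lambda$. Hence $\liminf\delta_0(a_k)\ge\delta_0(a)$.

Now let $a\in H_h$. Choose $(a_k,\lambda_k,h_k)\in K$ with $\lambda_k>0$ and $h_k/\lambda_k\ge\delta_0(a_k)-1/k$. Every limit point of this sequence lies in $K$ over $a$, and so has $\lambda>0$. By \eqref{ratio}, $\limsup\delta_0(a_k)\le\delta_0(a)$.
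\end{proof}

\section{Examples}

These two examples are not needed for the proof. They justify the comments after Theorem \ref{main}.

\subsection*{A nonempty level set with $\delta_0(a)=-\infty$}
Take the Manneville--Pomeau map $T(x)=x+x^{3/2}\bmod1$, with $T(1)=1$ and $A=[0,1]$. Let $f(x)=x$ for $x<1$ and $f(1)=0$. This function is regular also in the sense of \cite{JR}. Bernoulli measures concentrating on the left branch show that $0\in H$. If $\mu_k\in\cE$ and $\int f\,d\mu_k\to0$, then $\mu_k$ tends to the point mass at $0$, so $\lambda(\mu_k)\to0$. By \eqref{ratio}, $\delta_0(0)=-\infty$. Nevertheless $1\in L_0\cap D_0$.

\subsection*{A Markov set of dimension greater than $\dhyp(A)$}
We use a random walk drifting to infinity, the mechanism behind wild attractors \cite{BKNS}. For integers $n,n'\ge0$ let
\[
Q(n,n')=Z_n^{-1}e^{-|\sqrt{n'}-4\sqrt n|},
\]
where $Z_n$ makes the rows sum to $1$. The terms with $n'\ge16n$ show that $Z_n\ge Z_0>1$. Let $n_0=0,n_1,n_2,\dots$ be the Markov chain with transitions $Q$. Let $\rho$ be the law of the binary sequence whose first symbol is chosen by an independent fair coin and whose runs of equal symbols have lengths $n_1+1,n_2+1,\dots$.

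The measure $\rho$ is non-atomic and has full support. Its distribution function, for the lexicographic order, carries $\rho$ to Lebesgue measure and the shift to a map $T$ conjugate to the doubling map. Where $n_1=0$, the slope of $T$ is $Z_0$. Where $(n_1,n_2)=(n,n')$ with $n\ge1$, the slope is
\[
\frac{Q(0,n-1)\,Q(n-1,n')}{Q(0,n)\,Q(n,n')}=e^{O(1/\sqrt n)} .
\]
This estimate is uniform in $n'$, and the slope does not depend on $n'$ once $n'\ge16n$. So $\phi$ is a step function on compact subintervals of $(0,1)$ and tends to $0$ at both ends. Thus $\phi$ is regular, and $A=[0,1]$ is a Markov set of dimension $1$ satisfying our hypotheses.

Let $f$ be $0$ on the left branch, $1$ on the right branch and $1/2$ at the cut point. Bernoulli measures concentrating on one branch show that $0,1\in H_p$. Hence $H_p=[0,1]$.

Let $x\in L_{1/2}$ lie outside the grand orbit of $C$, and put $u_j=\sqrt{n_j(x)}$. Convergence of the averages forces $n_k=o(k+n_1+\dots+n_k)$, so $u_k=o(\sqrt k+u_1+\dots+u_k)$. For large $k$, therefore,
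\[
\sum_{j=1}^k|u_j-4u_{j-1}|\ \ge\ 3\sum_{j=1}^ku_j-4u_k\ \ge\ 2\sum_{j=1}^ku_j-\sqrt k .
\]
So the interval determined by the first $k$ runs of $x$ has length at most $e^{\sqrt k}\prod_{j=1}^k(e^{-2\sqrt{n_j}}/Z_0)$.

Since $\sum_ne^{-2\sqrt n}<Z_0$, there is $s\in(0,1)$ with $\theta=\sum_n(e^{-2\sqrt n}/Z_0)^s<1$. The $s$th powers of the lengths of all these intervals sum to at most $2\sum_ke^{\sqrt k}\theta^k<\infty$. Hence $\dim_HL_{1/2}\le s<1$, although $1/2\in\inte H_p$. Both assertions of part (3) would therefore fail with $\dhyp(A)$ replaced by the supremum of the dimensions of Markov sets.

\end{document}
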